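\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Nhbd}{\mathcal{N}}
\newcommand{\Horo}{\mathcal{H}}
\newcommand{\0}{{\mathfrak{o}}}

\title{A Short Proof of the Limit Set Characterizations of Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Theorems of Cordes--Durham and Garcia characterize stable actions on a proper geodesic space in three ways: by boundary convex cocompactness, and by having a nonempty compact Morse limit set whose points are all conical, or all horospherical. We give a short proof of all these equivalences. Compactness of the limit set provides one Morse gauge for the whole orbit, and the horospherical condition lets every long group element be shortened by one of finitely many others. In particular, finite generation need not be assumed.
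\end{abstract}

\maketitle

\section{Introduction}

Convex cocompactness of a Kleinian group can be read from an orbit, from the convex hull of the limit set, or from the limit points one at a time.

\begin{thm}[see \cite{BM74,Swe01}]\label{kleinian}
For a non-elementary discrete group $H$ of isometries of $\mathbb{H}^3$, it is equivalent to ask that the orbits of $H$ be quasiconvex, that $H$ act cocompactly on the convex hull of its limit set, or that all limit points of $H$ be conical.
\end{thm}

Swenson \cite{Swe01} proved such a theorem in Gromov hyperbolic spaces, including a condition on horospherical limit points. Farb--Mosher \cite{FM02} and Kent--Leininger \cite{KL08} developed a parallel theory for mapping class groups. In a general space, the role of quasiconvexity is played by the \emph{stability} of Durham and Taylor \cite{DT15}, and limit sets are taken in the Morse boundary of Cordes \cite{Cor17}. Cordes and Durham \cite{CD19} characterized stability by the action on a weak convex hull. Building on this, Garcia \cite[Theorem 1.2]{Gar25} characterized it by limit points. The purpose of this paper is to give a simpler proof of the combined result.

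\begin{thm}\label{main}
Let $H$ be an infinite group acting properly by isometries on a proper geodesic metric space $X$, and let $\Lambda H$ be its limit set in the Morse boundary of $X$. The following are equivalent:
\begin{enumerate}
\item $H$ is finitely generated and every orbit map $H\to X$ is a stable embedding.
\item The action is boundary convex cocompact.
\item $\Lambda H$ is nonempty and compact, and all of its points are conical.
\item $\Lambda H$ is nonempty and compact, and all of its points are horospherical.
\end{enumerate}
\end{thm}

\begin{remark}
We prove $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$. The main simplification is in the last step. In \cite{Gar25} one passes from horoballs to funnels, studies the limit set of the weak convex hull to obtain (2), and then quotes the main theorem of \cite{CD19}. Here we go directly from (4) to (1). Stability asks for two things, a common Morse gauge and an undistorted orbit, and each comes from one half of (4). The gauge comes from a triangle with one vertex near a limit point (Proposition \ref{gauge}). Undistortion comes from a shortening argument that uses no Morse geometry at all (Proposition \ref{shorten}).

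Besides Arzel\`a--Ascoli and the Morse lemma for the real line, we quote three basic facts about Morse geodesics and the Morse boundary, listed in Proposition \ref{facts}. None of them involves a group action.
\end{remark}

Several ideas have earlier sources. Testing a limit of geodesics against a horoball is the classical Dirichlet domain argument, and a version of it drives \cite[Theorem 4.3]{Gar25}. Using compactness to select finitely many elements, and then applying them repeatedly, is the method behind Sullivan's expanding actions \cite[\S 9]{Sul85}; see also \cite{KLP17}, and \cite{BG03} for a related argument with Busemann functions on CAT(0) spaces. Proposition \ref{gauge} is an analogue for orbits of \cite[Proposition 4.2]{CD19}, which treats weak hulls.

\begin{remark}
Theorem \ref{main} spells out three conventions that the statement in \cite{Gar25} leaves implicit, and it would be false without any one of them. First, the action is proper. This is automatic in (1) and (2), and \cite{Gar25} defines $\Lambda H$ only for proper actions. An action of $\mathbb{Z}^2$ on $\mathbb{R}$ through a quotient $\mathbb{Z}$ shows that it is needed. Second, $H$ is infinite, since a finite group satisfies (1) and has empty limit set. Third, coboundedness in (2) includes that the hull is nonempty. A parabolic cyclic group acting on $\mathbb{H}^2$ has one limit point, an empty hull, and distorted orbits.
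\end{remark}

\subsection{Applications}
Since finite generation is a conclusion of our argument, the theorem applies to an arbitrary subgroup of a finitely generated group $G$, acting on a Cayley graph of $G$.

\begin{cor}
A subgroup of $G$ whose Morse limit set is nonempty, compact, and made up of horospherical points is finitely generated and stable.
\end{cor}

For mapping class groups, where stability means convex cocompactness \cite{DT15}, this removes the finite generation hypothesis from \cite[Theorem 1.4]{Gar25}.

\section{Background}

Throughout, $X$ is a proper geodesic metric space with basepoint $\0$. We write $[x,y]$ for any geodesic segment from $x$ to $y$, and $\Nhbd_D(A)$ for the closed $D$-neighborhood of $A$. A \emph{$(K,C)$-quasi-geodesic} is a $(K,C)$-quasi-isometric embedding of a closed interval. Rays and lines are geodesic, and a subray keeps the parametrization of the ray containing it. Limits of geodesics are uniform on compact sets, and we extract them by Arzel\`a--Ascoli without comment. Two rays are \emph{asymptotic} if their Hausdorff distance is finite, which holds as soon as one lies in a bounded neighborhood of the other.

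\subsection{Morse geodesics and the Morse boundary}

\begin{defn}
A \emph{gauge} is a function $N:[1,\infty)\times[0,\infty)\to[0,\infty)$. A geodesic $\alpha$ is \emph{$N$-Morse} if, for all $K$ and $C$, every $(K,C)$-quasi-geodesic with endpoints on $\alpha$ lies in $\Nhbd_{N(K,C)}(\alpha)$. A family of geodesics \emph{shares a gauge} if its members are all $N$-Morse for one $N$.
\end{defn}

The next two lemmas are variants of standard ones, see \cite[Lemma 2.1, Proposition 2.4]{Cor17} and \cite[Lemma 3.1]{Liu}. We prove them in the form we need.

\begin{lemma}\label{near}
Let $\alpha$ be an $N$-Morse geodesic and let $D\geq0$.
\begin{enumerate}
\item[(a)] If a $(K,C)$-quasi-geodesic $\varphi$ starts within $D$ of $\alpha(s)$ and ends within $D$ of $\alpha(t)$, then its Hausdorff distance from $\alpha([s,t])$ is bounded in terms of $N,D,K,C$.
\item[(b)] The geodesics contained in $\Nhbd_D(\alpha)$ and the segments with endpoints in $\Nhbd_D(\alpha)$ share a gauge depending only on $N$ and $D$.
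\item[(c)] The limits of $N$-Morse geodesics share a gauge depending only on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that the domain of $\varphi$ is not a point. Changing the two end values of $\varphi$ to $\alpha(s)$ and $\alpha(t)$ gives a $(K,C+2D)$-quasi-geodesic. So, with $M=N(K,C+2D)+D$, there is a real function $f$ with end values $s,t$ such that $d(\varphi(u),\alpha(f(u)))\leq M$ for all $u$. Then $f$ is a $(K,C+2M)$-quasi-geodesic in $\mathbb{R}$. By the Morse lemma in $\mathbb{R}$ \cite[Theorem III.H.1.7]{BH99}, the Hausdorff distance between its image and the interval $[s,t]$ is bounded in terms of these constants.

(b) Let $\gamma\subseteq\Nhbd_D(\alpha)$ be a geodesic and let $\varphi$ be a quasi-geodesic with endpoints on $\gamma$. By (a), both $\varphi$ and the subsegment of $\gamma$ with the same endpoints are uniformly Hausdorff close to one subsegment of $\alpha$, and hence to each other. A segment with endpoints in $\Nhbd_D(\alpha)$ reduces to this case by (a).

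(c) Each compact subsegment of the limit lies in the $1$-neighborhood of an $N$-Morse geodesic, so (b) applies to it.
\end{proof}

\begin{lemma}\label{middle}
Let $\alpha$ be an $N$-Morse geodesic and let $x,y\in\Nhbd_D(\alpha)$. Every $z\in[x,y]$ at distance at least $4D$ from both $x$ and $y$ lies in $\Nhbd_{N(3,0)}(\alpha)$. In particular, a ray in a bounded neighborhood of $\alpha$ has a subray in $\Nhbd_{N(3,0)}(\alpha)$.
\end{lemma}

\begin{proof}
Take $p,q\in\alpha$ within $D$ of $x,y$, and let $p',q'$ be points of $[x,y]$ closest to $p,q$. Then $d(p,p'),d(q,q')\leq D$ and $d(x,p'),d(y,q')\leq 2D$. Hence $z$ lies between $p'$ and $q'$, and $L=d(p',q')\geq4D$. It suffices to show that the path $[p,p']*[p',q']*[q',q]$, whose middle piece runs along $[x,y]$, is a $(3,0)$-quasi-geodesic.

If $u\in[p,p']$ and $v\in[p',q']$, then $d(u,p')\leq d(u,v)$ by the choice of $p'$. So $d(p',v)\leq2d(u,v)$, and the subpath from $u$ to $v$ has length at most $3d(u,v)$. The corner at $q'$ is symmetric. If $u\in[p,p']$ and $v\in[q',q]$, the subpath has length at most $L+2D\leq3(L-2D)\leq3d(u,v)$.
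\end{proof}

\begin{defn}[\cite{Cor17}]
The \emph{Morse boundary} $\partial X$ is the set of asymptotic classes $\alpha(\infty)$ of Morse rays $\alpha$. The classes of $N$-Morse rays starting at $\0$ form a subset $\partial X^N_\0$, topologized by uniform convergence of these rays on compact sets. We give $\partial X$ the direct limit topology over all gauges $N$.
\end{defn}

Thus $\alpha\mapsto\alpha(\infty)$ is continuous on the $N$-Morse rays starting at $\0$. The construction by Morse strata used in \cite{Gar25} gives the same space \cite{CH17}. We also need the following published facts.

\begin{prop}\label{facts}\leavevmode
\begin{enumerate}
\item[(a)] \textup{\cite[Lemma 2.3]{Cor17}} If two sides of a geodesic triangle in $X$ are $N$-Morse, then the third is $N'$-Morse, where $N'$ depends only on $N$.
\item[(b)] \textup{\cite[Main Theorem]{Cor17}} Any two distinct points of $\partial X$ are the endpoints of a Morse line.
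\item[(c)] \textup{\cite[Lemma 4.1]{CD19}} Every compact subset of $\partial X$ lies in $\partial X^N_\0$ for some $N$.
\end{enumerate}
\end{prop}

\subsection{Limit sets, weak hulls and stability}

From now on, $H$ is an infinite group acting properly by isometries on $X$. So each ball contains $h\0$ for only finitely many $h\in H$, and the orbit $H\0$ is unbounded.

\begin{defn}
A \emph{limit ray} is a ray $\alpha:[0,\infty)\to X$ that is a limit of segments $[\0,h_n\0]$ with $h_n\in H$. The \emph{limit set} $\Lambda H\subseteq\partial X$ consists of the endpoints of those limit rays for which the segments can be chosen to share a gauge. The \emph{weak convex hull} $WCH(\Lambda H)$ is the union of all lines with both endpoints in $\Lambda H$.
\end{defn}

\begin{lemma}\label{limitset}
The limit set is $H$-invariant, and it contains the endpoint of every Morse ray lying in a bounded neighborhood of $H\0$.
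\end{lemma}

\begin{proof}
In both cases, the point in question is the endpoint of a ray $\alpha$ that is a limit of segments $[x,y_n]$ sharing a gauge, with $x$ fixed and $d(y_n,h_n\0)$ bounded for some $h_n\in H$. (Use translated segments in the first case, and initial segments of the ray in the second.) By Lemma \ref{near}, the segments $[\0,h_n\0]$ share a gauge and are uniformly Hausdorff close to $[x,y_n]$. So a subsequence of them converges to a ray asymptotic to $\alpha$.
\end{proof}

\begin{defn}[\cite{DT15,CD19}]
The orbit map $h\mapsto h\0$ of a finitely generated group $H$ is a \emph{stable embedding} if it is a quasi-isometric embedding for a word metric and the segments $[g\0,h\0]$, for $g,h\in H$, share a gauge.
\end{defn}

By Lemma \ref{near}(b), if one orbit map is stable then all are. It is equivalent to ask that orbit points be joined by uniformly Morse uniform quasi-geodesics, since the proof of Lemma \ref{near} also works when $\alpha$ is a quasi-geodesic.

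\begin{defn}[\cite{CD19}]
The proper action of $H$ is \emph{boundary convex cocompact} if $\Lambda H$ is nonempty and compact and $H$ acts coboundedly on $WCH(\Lambda H)$. The last condition means that the hull is nonempty and lies in a bounded neighborhood of an orbit.
\end{defn}

\section{Limit points and Busemann functions}

In this section we compare the horoballs of \cite{Gar25} with sublevel sets of Busemann functions. Following \cite{Gar25}, put
\[\delta_N=\max\{4N(1,2N(5,0))+2N(5,0),\,8N(3,0)\}+N(5,0).\]
We use only that $\delta_N\geq2N(3,0)$.

\begin{defn}[{\cite[Definitions 3.1 and 3.2]{Gar25}}]
The \emph{horoball} $\Horo_N(\alpha)$ about an $N$-Morse ray $\alpha:[a,\infty)\to X$ is the set of initial points $\beta(b)$ of rays $\beta:[b,\infty)\to X$ such that $b\geq a$ and $d(\alpha(t),\beta(t))\leq\delta_N$ for all large $t$. A point $\xi\in\partial X$ is
\begin{itemize}
\item \emph{conical} if there is $K>0$ such that $H\0$ meets $\Nhbd_K(\alpha)$ for every Morse ray $\alpha$ ending at $\xi$;
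\item \emph{horospherical} if $H\0$ meets $\Horo_N(\alpha)$ for every $N$ and every $N$-Morse ray $\alpha$ ending at $\xi$.
\end{itemize}
\end{defn}

In \cite{Gar25}, the orbit point $y$ in the horoball is also required to have $[\0,y]$ Morse for some unspecified gauge. This holds for every segment, so we omit it.

The \emph{Busemann function} of a ray $\alpha$ is the non-increasing limit
\[B_\alpha(y)=\lim_{t\to\infty}\bigl(d(y,\alpha(t))-t\bigr).\]
It is $1$-Lipschitz, satisfies $B_\alpha(\alpha(t))=-t$, and is unchanged on passing to a subray.

\begin{lemma}\label{sandwich}
For an $N$-Morse ray $\alpha:[a,\infty)\to X$, we have
$\{B_\alpha\leq-a\}\subseteq\Horo_N(\alpha)\subseteq\{B_\alpha\leq\delta_N-a\}$.
\end{lemma}

\begin{proof}
If $\beta$ is as in the definition of $\Horo_N(\alpha)$, then $d(\beta(b),\alpha(t))\leq t-b+\delta_N$ for large $t$. This gives the second inclusion.

For the first, suppose that $b:=-B_\alpha(y)\geq a$. Parametrize the segments $\beta_n=[y,\alpha(n)]$ to start at time $b$, and let $\beta:[b,\infty)\to X$ be a subsequential limit. For fixed $t\geq b$,
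\[B_\alpha(\beta_n(t))\leq d(\beta_n(t),\alpha(n))-n=d(y,\alpha(n))-n-(t-b)\longrightarrow-t.\]
Since $B_\alpha$ is $1$-Lipschitz and $B_\alpha(\beta(b))=-b$, it follows that $B_\alpha(\beta(t))=-t$. By Lemma \ref{middle} applied to the $\beta_n$, for each large $t$ there is $u$ with $d(\beta(t),\alpha(u))\leq N(3,0)$. Comparing values of $B_\alpha$ gives $|t-u|\leq N(3,0)$. Hence $d(\alpha(t),\beta(t))\leq2N(3,0)\leq\delta_N$, and $y\in\Horo_N(\alpha)$.
\end{proof}

\begin{cor}\label{points}
Conical points are horospherical. If $\alpha$ is a Morse ray ending at a horospherical point, then $B_\alpha$ is unbounded below on $H\0$.
\end{cor}

\begin{proof}
Let $\alpha:[a,\infty)\to X$ be $N$-Morse. By Lemma \ref{near}(b), its subrays share a gauge $N'$. If $\alpha(\infty)$ is conical with constant $K$, then some orbit point $y$ lies within $K$ of $\alpha|_{[a+K,\infty)}$. Thus $B_\alpha(y)\leq-a$, and $y\in\Horo_N(\alpha)$. If $\alpha(\infty)$ is horospherical, then for every $c\geq a$ the horoball $\Horo_{N'}(\alpha|_{[c,\infty)})$ contains an orbit point, at which $B_\alpha\leq\delta_{N'}-c$.
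\end{proof}

\section{From the limit set to stability}

We now obtain the two halves of stability separately, beginning with the gauge.

\begin{prop}\label{gauge}
The limit set $\Lambda H$ is nonempty and compact if and only if the segments $[g\0,h\0]$, for $g,h\in H$, share a gauge. In that case the limit rays also share a gauge, and $\Lambda H$ is the set of their endpoints.
\end{prop}

\begin{proof}
Suppose that $\Lambda H$ is nonempty and compact. Choose $N$ with $\Lambda H\subseteq\partial X^N_\0$, by Proposition \ref{facts}(c), and fix $\xi\in\Lambda H$. Every orbit point $g\0$ is joined to $\xi$ by an $N$-Morse ray $\alpha_g$, namely the $g$-translate of an $N$-Morse ray from $\0$ to $g^{-1}\xi\in\Lambda H$. Given $g,h\in H$, Lemma \ref{middle} provides a point $z\in\alpha_h$ within $N(3,0)$ of $\alpha_g$. By Lemma \ref{near}(b), the segments $[g\0,z]$ and $[h\0,z]$ have a gauge depending only on $N$. By Proposition \ref{facts}(a), so does $[g\0,h\0]$.

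Conversely, suppose that these segments share a gauge. Then so do the limit rays, by Lemma \ref{near}(c), and $\Lambda H$ is the set of their endpoints by definition. The set of limit rays is nonempty because $H\0$ is unbounded. It is closed by a diagonal argument, and therefore compact. Its continuous image $\Lambda H$ is thus nonempty and compact.
\end{proof}

The next proposition gives the other half. It does not mention Morse geodesics.

\begin{prop}[Shortening]\label{shorten}
Suppose that for every limit ray $\alpha$ there is $s\in H$ with $B_\alpha(s\0)<-1$. Then $H$ is finitely generated and $h\mapsto h\0$ is a quasi-isometric embedding.
\end{prop}

\begin{proof}
Write $|h|=d(\0,h\0)$. We claim that for some $n\in\mathbb{N}$ the following holds:
\begin{equation}\tag{$*$}
\text{whenever $|h|>n$, there is $s\in H$ with $|s|\leq n$ and $|s^{-1}h|\leq|h|-1$.}
\end{equation}
If not, choose a counterexample $h_n$ for each $n$. Along a subsequence, the segments $\alpha_n=[\0,h_n\0]$ converge to a limit ray $\alpha$. By hypothesis there are $s\in H$ and $t\geq0$ with $d(s\0,\alpha(t))<t-1$. For large $n$ in the subsequence, we have $|s|\leq n$ and
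\[|s^{-1}h_n|\leq d(s\0,\alpha_n(t))+d(\alpha_n(t),h_n\0)<(t-1)+(|h_n|-t)=|h_n|-1.\]
This contradicts the choice of $h_n$ and proves the claim.

The set $S=\{s\in H:|s|\leq n\}$ is symmetric, and it is finite by properness. Applying $(*)$ repeatedly writes any $h\in H$ as a product of at most $|h|+1$ elements of $S$. So $S$ generates $H$, and the word length satisfies $|h|_S-1\leq|h|\leq n|h|_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(4)\Rightarrow(1)$. By Proposition \ref{gauge}, the segments between orbit points share a gauge, and every limit ray is Morse and ends in $\Lambda H$. Corollary \ref{points} then supplies the hypothesis of Proposition \ref{shorten}. So $H$ is finitely generated and the orbit map is a stable embedding.

\smallskip
$(1)\Rightarrow(2)$. By Proposition \ref{gauge}, $\Lambda H$ is nonempty and compact, and one gauge $N$ serves for all limit rays and all segments between orbit points. Geodesics in the word metric map to uniform quasi-geodesics in $H\0$. So by Lemma \ref{near}(a) there is $R$ such that $\Nhbd_R(H\0)$ contains all these segments, and hence all limit rays. Put $D=R+N(3,0)$.

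Let $\ell$ be a line with endpoints in $\Lambda H$. Each half of $\ell$ is asymptotic to a limit ray. By Lemma \ref{middle}, for large $t$ the points $\ell(-t)$ and $\ell(t)$ therefore lie within $D$ of orbit points $g\0$ and $h\0$. The same lemma now gives
\[\ell([-t+4D,\,t-4D])\subseteq\Nhbd_{N(3,0)}([g\0,h\0])\subseteq\Nhbd_D(H\0).\]
Letting $t\to\infty$ shows that $WCH(\Lambda H)\subseteq\Nhbd_D(H\0)$.

To see that the hull is nonempty, take a limit ray $\alpha$ and elements $g_n$ with $d(g_n\0,\alpha(n))\leq R$. The rays $t\mapsto g_n^{-1}\alpha(n+t)$, defined for $t\geq-n$, subconverge to a line in $\Nhbd_R(H\0)$. Its two halves are Morse by Lemma \ref{near}, so they end in $\Lambda H$ by Lemma \ref{limitset}.

\smallskip
$(2)\Rightarrow(3)$. Choose $R>0$ with $WCH(\Lambda H)\subseteq\Nhbd_R(H\0)$, and let $\xi\in\Lambda H$. The hull contains a line, whose two endpoints are necessarily distinct, so $\Lambda H$ has a point other than $\xi$. By Proposition \ref{facts}(b), the hull contains a line $\ell$ that ends at $\xi$ and is $N$-Morse for some $N$. By Lemma \ref{middle}, every ray ending at $\xi$ passes within $N(3,0)$ of $\ell$, and so within $R+N(3,0)$ of an orbit point. Thus $\xi$ is conical.

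\smallskip
$(3)\Rightarrow(4)$. This is the first statement of Corollary \ref{points}.
\end{proof}

\end{document}
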